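\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,parskip,url,tikz}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\fil}{fi}
\DeclareMathOperator{\weight}{weight}
\newcommand{\D}{\mathrm{D}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\E}{\mathrm{E}}

\begin{document}
\begin{center}
{\Large\sc A short proof of the tableaux formula\\[2pt] for the two-species PASEP}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Mandelshtam and Viennot showed that the stationary probabilities of the two-species PASEP are proportional to generating functions of rhombic alternative tableaux, for any choice of the underlying rhombic tilings. We give a short, self-contained proof of this theorem. Moving a path across a tiling one tile at a time identifies the generating function with a matrix product that does not involve the tiling. The formula and its independence of the tiling both follow, without flips, bijections between fillings, or transfer matrices.
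\end{abstract}

\section{Introduction}

The partially asymmetric exclusion process (PASEP) describes particles that hop along a row of $n$ sites, entering at one end and leaving at the other. Derrida, Evans, Hakim and Pasquier \cite{DEHP93} wrote its stationary probabilities as matrix products, a method known as the Matrix Ansatz. Corteel and Williams \cite{CW07} interpreted these products with permutation tableaux, which Viennot \cite{Vie08} recast as alternative tableaux.

In the two-species PASEP, each site holds a heavy particle $\D$, a light particle $\A$, or a hole $\E$. Order these letters by $\D>\A>\E$. A state of size $(n,r)$ is a word of length $n\geq1$ with exactly $r$ letters $\A$. For words $X,Y$ and letters $S>T$, the transitions and their rates are
\[
XSTY \overset{1}{\underset{q}{\rightleftharpoons}} XTSY,
\qquad \E Y \overset{\alpha}{\rightharpoonup} \D Y,
\qquad X\D \overset{\beta}{\rightharpoonup} X\E .
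\]
A transition of rate $u$ occurs with probability $u/(n+1)$, and with the remaining probability the state is unchanged. We take $\alpha,\beta,q\in[0,1]$, with $\alpha$ and $\beta$ not both zero.

Uchiyama \cite{Uch07} extended the Matrix Ansatz to this process. After rescaling $D$ and $E$ by $\alpha\beta$, his conditions on matrices $D,A,E$ and vectors $\langle w|$, $|v\rangle$ are
\begin{gather}
DE=qED+\alpha\beta(D+E),\qquad DA=qAD+\alpha\beta A,\qquad AE=qEA+\alpha\beta A,\label{bulk}\\
\langle w|E=\beta\langle w|,\qquad D|v\rangle=\alpha|v\rangle.\label{boundary}
\end{gather}
Mandelshtam and Viennot \cite{MV} then introduced rhombic alternative tableaux (RAT), which are fillings of a tiled region $\Gamma(W)$ attached to a state $W$. Their main result is the following.

\begin{thm}[{\cite[Theorems 1.2 and 3.1, Proposition 2.8]{MV}}]\label{main}
For each state $W$ of size $(n,r)$, choose any tiling of $\Gamma(W)$, and let $\weight(W)$ be the total weight of the RAT on that tiling. Then $\weight(W)$ does not depend on the choice, and the unique stationary distribution of the two-species PASEP is
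\[
\Pr(W)=\frac{\weight(W)}{\mathcal Z_{n,r}},\qquad\text{where}\quad \mathcal Z_{n,r}=\sum_{W'\text{ of size }(n,r)}\weight(W').
\]
\end{thm}

The proof in \cite{MV} first establishes independence of the tiling. It shows that any two tilings are connected by hexagon flips, and lifts each flip, case by case, to a bijection between fillings. It then deletes strips from suitably chosen tilings to obtain the Matrix Ansatz recurrences. Mandelshtam \cite{M15} gave two further proofs, one by transfer matrices and one by a Markov chain on the tableaux; both use flips. A much longer argument of Corteel, Mandelshtam and Williams \cite{CMW17} treats a five-parameter model, on one particular tiling. The recent bijective study \cite{CKMN26} also fixes a tiling, and refers to \cite{MV} for the others.

We start instead from a solution of \eqref{bulk} and \eqref{boundary}, built from a shift and a diagonal matrix. We use an arbitrary tiling to evaluate the matrix product of $W$, applying one relation at each tile. Independence of the tiling is then automatic. The idea of reading tiles as rewriting rules comes from Viennot's cellular ansatz \cite{Vie18}, and a proof along those lines is suggested in \cite[Section 3.2]{MV}. Our contribution is a complete argument of this kind that needs only two short lemmas and never compares two tilings. No result from the papers above is assumed.

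In Section \ref{rat_sec} we recall the tableaux and prove the matrix product formula for their weights. In Section \ref{steady_sec} we deduce Theorem \ref{main} and discuss the sources of the ingredients.

\section{Rhombic alternative tableaux}\label{rat_sec}

Throughout this section $\alpha,\beta,q$ are indeterminates, and $W$ is a word with $k$ letters $\D$, $r$ letters $\A$, and $\ell$ letters $\E$.

\subsection{Definition of RAT}

The definitions are those of \cite{MV}. We draw a word as a path from the origin, with a south step $(0,-1)$ for $\D$, a southwest step $(-1,-1)$ for $\A$, and a west step $(-1,0)$ for $\E$. These steps are called D-, A- and E-edges.

\begin{defn}
The \textbf{rhombic diagram} $\Gamma(W)$ is the region between the path $P_1$ of $W$ and the path $P_2$ of $\E^\ell\A^r\D^k$. For letters $S>T$, an $ST$ \textbf{tile} is a lattice translate of the parallelogram between the paths $ST$ and $TS$. The two edges of $ST$ are its \textbf{entry edges}, their common vertex is its \textbf{corner}, and the other two edges are its \textbf{exit edges} (see Figure \ref{tiles}). A \textbf{tiling} is a decomposition of $\Gamma(W)$ into tiles with disjoint interiors.
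\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,>=stealth]
\begin{scope}
\draw (1,1)--(0,1)--(0,0);
\draw[very thick] (1,1)--node[right]{$\D$}(1,0)--node[below]{$\E$}(0,0);
\fill (1,0) circle (2.2pt); \draw[->] (1,0)--(0.62,0.38);
\end{scope}
\begin{scope}[xshift=3cm]
\draw (1,2)--(0,1)--(0,0);
\draw[very thick] (1,2)--node[right]{$\D$}(1,1)--node[below right]{$\A$}(0,0);
\fill (1,1) circle (2.2pt); \draw[->] (1,1)--(0.62,1.38);
\end{scope}
\begin{scope}[xshift=6cm]
\draw (2,1)--(1,1)--(0,0);
\draw[very thick] (2,1)--node[below right]{$\A$}(1,0)--node[below]{$\E$}(0,0);
\fill (1,0) circle (2.2pt); \draw[->] (1,0)--(0.62,0.38);
\end{scope}
\end{tikzpicture}
\caption{The DE, DA and AE tiles, with entry edges in bold and corners marked. Moving northwest from the corner leads into the interior of the tile.}
\label{tiles}
\end{figure}

Replacing a factor $ST$ with $S>T$ by $TS$ moves a path northwest across one tile. Sorting $W$ in this way shows that $P_2$ lies weakly northwest of $P_1$, and that $\Gamma(W)$ has a tiling.

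\begin{defn}
A \textbf{west-strip} is a maximal chain of tiles joined along D-edges, read from right to left. A \textbf{north-strip} is a maximal chain of tiles joined along E-edges, read from bottom to top. Thus a strip passes through each of its tiles from an entry edge to an exit edge.
\end{defn}

\begin{defn}
A \textbf{RAT} of type $W$ is a filling $F$ of a tiling $\mathcal T$ of $\Gamma(W)$ that obeys the following rules. Call a tile \textbf{blocked} if an earlier tile of its north-strip contains $\alpha$, or an earlier tile of its west-strip contains $\beta$.
\begin{enumerate}[i.]
\item A blocked tile is empty.
\item Every other tile contains exactly one symbol: $q$, $\alpha$ or $\beta$ in a DE tile, $q$ or $\beta$ in a DA tile, and $q$ or $\alpha$ in an AE tile.
\end{enumerate}
The \textbf{weight} $\wt(F)$ is $\alpha^k\beta^\ell$ times the product of the symbols of $F$. The set of RAT on $\mathcal T$ is denoted by $\fil(W,\mathcal T)$.
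\end{defn}

\subsection{Independence of tilings and the matrix product formula}

Let $K=\mathbb Q(\alpha,\beta,q)$. By a \emph{solution} we mean linear operators $D,A,E$ on a $K$-vector space, a vector $|v\rangle$, and a linear form $\langle w|$ that satisfy \eqref{bulk} and \eqref{boundary}. We write $M(W)$ for the product of operators spelled by $W$.

\begin{prop}\label{product}
For every solution and every tiling $\mathcal T$ of $\Gamma(W)$,
\begin{equation}\label{formula}
\langle w|M(W)|v\rangle=\langle w|A^r|v\rangle\sum_{F\in\fil(W,\mathcal T)}\wt(F).
\end{equation}
The sum on the right is the same for all tilings $\mathcal T$.
\end{prop}

We need one algebraic lemma and one geometric lemma.

\begin{lem}\label{solution}
There is a solution with $\langle w|A^r|v\rangle\neq0$ for all $r\geq 0$.
\end{lem}

\begin{proof}
Put $a=(1-q-\alpha)/\alpha$ and $b=(1-q-\beta)/\beta$. On the space with basis $v_0,v_1,\ldots$, set
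\[
Av_i=v_{i+1},\qquad dv_i=bq^iv_i,\qquad e=(1-A)d^{-1},\qquad |v\rangle=v_0,\qquad \langle w|v_i=\prod_{j=0}^{i-1}(1-abq^j).
\]
Clearly $dA=qAd$. It follows that $Ae=qeA$, and that $de-qed=(1-qA)-q(1-A)=1-q$. These three identities are the relations \eqref{bulk} for
\[
D=\frac{\alpha\beta}{1-q}(1+d),\qquad E=\frac{\alpha\beta}{1-q}(1+e).
\]
Moreover $d|v\rangle=b|v\rangle$ and $\langle w|ev_i=\langle w|(v_i-v_{i+1})/(bq^i)=a\langle w|v_i$, which gives \eqref{boundary}. Finally, $\langle w|A^r|v\rangle=\langle w|v_r$ is a product of nonzero elements of $K$.
\end{proof}

\begin{lem}\label{corner}
In a nonempty tiling of $\Gamma(W)$, some tile has both of its entry edges on $P_1$.
\end{lem}

\begin{proof}
Moving northwest from the corner of a tile leads into the interior of that tile, while moving northwest from a point of $P_2$ leads out of $\Gamma(W)$. So distinct tiles have distinct corners, and no corner lies on $P_2$.

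Since $P_1\neq P_2$, there is a subpath of $P_1$, say with $m\geq1$ edges, that meets $P_2$ exactly in its two endpoints. Each of its edges is an entry edge of the tile on its northwest side. The corner of that tile is an endpoint of the edge and is not on $P_2$, so it is one of the $m-1$ inner vertices of the subpath. By the pigeonhole principle, two edges give the same corner, and hence the same tile.
\end{proof}

\begin{proof}[Proof of Proposition \ref{product}]
Removing the tile of Lemma \ref{corner} leaves a tiling of $\Gamma(W')$, where $W'$ is $W$ with two adjacent letters exchanged. Repeating this, we list the tiles of $\mathcal T$ as $t_1,\ldots,t_N$ and obtain paths $P_1=Q_0,Q_1,\ldots,Q_N=P_2$, where $Q_s$ arises from $Q_{s-1}$ by replacing the entry edges of $t_s$ with its exit edges. The tiles southeast of $Q_s$ are $t_1,\ldots,t_s$. In particular each tile is listed after all earlier tiles of its strips, so the RAT on $\mathcal T$ can be built by filling $t_1,t_2,\ldots$ in turn.

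Given a filling $F$ of $t_1,\ldots,t_s$ that obeys the rules, label the edges of $Q_s$ as follows:
\begin{itemize}
\item a D-edge gets the scalar $\alpha$ if the part of its west-strip leading up to it contains a $\beta$;
\item an E-edge gets the scalar $\beta$ if the part of its north-strip leading up to it contains an $\alpha$;
\item every other edge gets its own operator $D$, $A$ or $E$.
\end{itemize}
Let $L(F)$ be the product of the labels in order along $Q_s$, and let $\sigma(F)$ be the product of the symbols of $F$. We claim that for every $s$,
\begin{equation}\label{sweep}
M(W)=\sum_{F\text{ filling }t_1,\ldots,t_s}\sigma(F)\,L(F).
\end{equation}
This is clear for $s=0$. For the inductive step, fix a filling of $t_1,\ldots,t_{s-1}$ and consider the ways of extending it to $t_s$. Only the two labels at $t_s$ change.

The tile $t_s$ is blocked exactly when one of its entry labels is a scalar. In that case it stays empty and the two labels trade places, which does not change their product. Otherwise, write the relations \eqref{bulk} as
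\begin{align*}
DE&=q\cdot(ED)+\alpha\cdot(\beta D)+\beta\cdot(E\alpha),\\
DA&=q\cdot(AD)+\beta\cdot(A\alpha),\\
AE&=q\cdot(EA)+\alpha\cdot(\beta A).
\end{align*}
The left side is the product of the entry labels of $t_s$. The right side has one term for each symbol allowed in $t_s$, namely that symbol times the product of the resulting exit labels. This proves \eqref{sweep}.

Now take $s=N$. The labels on $P_2$ are $\ell$ factors each equal to $E$ or $\beta$, then $A^r$, then $k$ factors each equal to $D$ or $\alpha$. By \eqref{boundary}, $\langle w|L(F)|v\rangle=\alpha^k\beta^\ell\langle w|A^r|v\rangle$ for every $F$, and \eqref{formula} follows. For the solution of Lemma \ref{solution} we may divide by $\langle w|A^r|v\rangle$, so the sum does not depend on $\mathcal T$.
\end{proof}

We write $\weight(W)$ for this common sum. It is a polynomial in $\alpha,\beta,q$ with nonnegative coefficients.

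\section{Steady state probabilities of the two-species PASEP}\label{steady_sec}

Abbreviate $f=\weight$. By Proposition \ref{product} and Lemma \ref{solution}, $f(W)=\langle w|M(W)|v\rangle/\langle w|A^r|v\rangle$. Put $c(\D)=1$, $c(\A)=0$ and $c(\E)=-1$. The relations \eqref{bulk} and \eqref{boundary} preserve the number of $A$'s, so for all words $X,Y$ and letters $S>T$ they give
\begin{gather}
f(XSTY)-qf(XTSY)=\alpha\beta\bigl(c(S)f(XTY)-c(T)f(XSY)\bigr),\label{fbulk}\\
f(\E Y)=\beta f(Y),\qquad f(X\D)=\alpha f(X).\label{fboundary}
\end{gather}
These are identities between polynomials. They therefore hold for all numerical values of the parameters, including $q=0$ and $q=1$.

\begin{example}
One tiling of $\Gamma(\D\A\E)$ has the paths $\D\A\E$, $\A\D\E$, $\A\E\D$, $\E\A\D$. Its first two tiles give
\[
DAE=q\cdot ADE+\beta\cdot A\alpha E
=q^2\cdot AED+q\alpha\cdot A\beta D+q\beta\cdot AE\alpha+\beta\cdot AE\alpha .
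\]
The third tile is blocked in the second term, and can be filled in two ways in each of the others. The seven resulting tableaux have total weight
\[
f(\D\A\E)=\alpha\beta\bigl(q\alpha+(q^2+q\beta+\beta)(q+\alpha)\bigr).
\]
\end{example}

\subsection{Proof of the main theorem}

What remains is the telescoping argument of \cite{DEHP93}, which we include for completeness.

\begin{proof}[Proof of Theorem \ref{main}]
Independence of the tiling is part of Proposition \ref{product}. Give each state its mass $f$, so that a transition carries a flow equal to its rate times the mass of its source. Fix a state $W=W_1\cdots W_n$. We must show that the net flow out of $W$ is zero. Put
\[
g_i=\alpha\beta\,c(W_i)\,f(W_1\cdots W_{i-1}W_{i+1}\cdots W_n)\qquad(1\leq i\leq n).
\]

The net flow out of $W$ through exchanges at sites $i,i+1$ is $g_i-g_{i+1}$. If $W_i>W_{i+1}$, this is \eqref{fbulk}. Both quantities change sign when the two letters are exchanged, and both vanish when the letters are equal, which covers the other cases.

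At the left end, the net outflow is $\alpha f(\E Y)$ if $W=\E Y$, is $-\alpha f(\E Y)$ if $W=\D Y$, and is $0$ if $W=\A Y$. By \eqref{fboundary} it equals $-g_1$ in each case. At the right end, it is $\beta f(X\D)$, $-\beta f(X\D)$ or $0$ according as $W$ is $X\D$, $X\E$ or $X\A$, so it equals $g_n$. The total is
\[
-g_1+\sum_{i=1}^{n-1}(g_i-g_{i+1})+g_n=0 .
\]
Thus $f$ is a nonnegative stationary measure.

If $\beta>0$, every state leads to $\E^{n-r}\A^r$: move the heavy particles out at the right, and then sort by exchanges of rate $1$. This state has weight $\beta^{n-r}>0$. Symmetrically, if $\alpha>0$, every state leads to $\A^r\D^{n-r}$, which has weight $\alpha^{n-r}>0$. Hence $\mathcal Z_{n,r}>0$ and the chain has a single closed class. Its unique stationary distribution is therefore $f/\mathcal Z_{n,r}$.
\end{proof}

\subsection{Complements: relation to earlier methods}

The ingredients of the two lemmas are classical. The passage from $D,E$ to operators with $de-qed=1-q$ is standard, and the relation $A=1-ed$ holds for Uchiyama's matrices \cite[Section 4]{Uch07}. We solve this relation for $e$ and take $d$ diagonal, as in the one-species representations of Mallick and Sandow \cite{MS97}. Every matrix product is then a finite sum, so no convergence or analytic continuation is involved. Lemma \ref{corner} is a form of the well-known fact that a rhombic tiling can be dismantled from one side, which underlies Elnitsky's correspondence between tilings and reduced words \cite{Eln97}.

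Labels are also passed from entry edges to exit edges in the fusion-exchange algorithm of \cite{MV2}, where they are sets of integers. In our proof, the scalar labels take the place of the strip deletions of \cite{MV}. A strip that has received its $\alpha$ or $\beta$ stays in the diagram and commutes with everything it crosses, so the tiling is never cut and reassembled.

The flips of \cite{MV} give something that our argument does not, namely explicit bijections between the fillings of different tilings. Theorem \ref{main} requires only the equality of their generating functions.

\end{document}
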